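\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\vk}{\vec\kappa}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title[Partition relations from measurable cardinals]{Partition relations on $\omega_2$ with countably many colors from measurable cardinals}
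\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laver~\cite{Laver} used a huge cardinal to prove the consistency of the polarized partition relation $\binom{\omega_2}{\omega_1}\to\binom{\omega_1}{\omega_1}_\omega$. His proof, like its later refinements, requires a saturated ideal on $\omega_1$, and hence at least the strength of a Woodin cardinal. We show that a measurable cardinal of Mitchell order $\omega_1^2+1$ suffices. Our model also satisfies GCH and the ordinary partition relation $\omega_2\to(\omega_1^2)^2_\omega$. From a cardinal $\delta$ with $o(\delta)=\delta$ we obtain in addition $\binom{\omega_2}{\omega_1}\to\binom{\tau}{\omega_1}_\omega$ for every $\tau<\omega_2$.
\end{abstract}

\subjclass[2020]{Primary 03E02; Secondary 03E35, 03E55}
\keywords{partition relation, polarized partition relation, Mitchell order, Prikry type forcing, Levy collapse}

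\maketitle

\section{Introduction}\label{sec_intro}

Under CH, the Erd\H{o}s--Rado theorem gives $\omega_2\to(\omega_1+1)^2_\omega$. For finitely many colors, Baumgartner, Hajnal and Todor\v{c}evi\'c~\cite{BHT} improved $\omega_1+1$ to $\omega_1+n$ for every $n<\omega$. To go further one has to find an infinite set and an uncountable set which are joined in a single color. Erd\H{o}s, Hajnal and Rado~\cite[Problem 12]{EHR} asked whether this is always possible in the polarized setting. We recall the notation:
\begin{itemize}
\item $\omega_2\to(\alpha)^2_\mu$ means that every $c:[\omega_2]^2\to\mu$ is constant on the pairs from some set of order type $\alpha$;
\item $\binom{\omega_2}{\omega_1}\to\binom{\alpha}{\beta}_\mu$ means that every $c:\omega_2\times\omega_1\to\mu$ is constant on some $A\times B$, where $A$ has order type $\alpha$ and $B$ has order type $\beta$.
\end{itemize}
Prikry~\cite{Prikry} showed that $\binom{\omega_2}{\omega_1}\to\binom{\omega}{\omega_1}_2$ can fail under GCH.

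The positive results have come from generic large cardinals. Laver constructed an $(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal on $\omega_1$ and deduced the following.

\begin{theorem}[Laver~\cite{Laver}]\label{thm_Laver}
If a huge cardinal is consistent, then so is $\binom{\omega_2}{\omega_1}\to\binom{\omega_1}{\omega_1}_\omega$.
\end{theorem}

Galvin announced that $\binom{\omega_1}{\omega_1}$ can be replaced by $\binom{\tau}{\omega_1}$ for any $\tau<\omega_2$. Proofs were later given by Jones and by Garti; see \cite{Garti}. In the presence of CH, Laver's ideal also yields $\omega_2\to(\omega_1\cdot2+1)^2_2$ (see \cite{Kanamori}), and Foreman and Hajnal~\cite{FH} derived $\omega_2\to(\omega_1^2+1)^2_2$, as well as an unbalanced strengthening of it, from CH and an $\omega_1$-dense ideal. Woodin showed that the latter hypothesis is consistent relative to $\mathrm{AD}_{\mathbb R}+{}$``$\Theta$ is regular'', and this is optimal~\cite{ASTWZ}. Each of these arguments needs a saturated ideal on $\omega_1$, and such an ideal gives an inner model with a Woodin cardinal~\cite{JS}.

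As far as we know, even $\binom{\omega_2}{\omega_1}\to\binom{\omega}{\omega_1}_\omega$ has not previously been obtained in any other way. Reflection principles appear to stop short of it. Zhang~\cite{Zhang} proved that Rado's Conjecture implies $\binom{\omega_2}{\omega_1}\to\binom{k}{\omega_1}_\omega$ for each finite $k$, but does not imply the case $k=\omega$.

We show that measurable cardinals are enough.

\begin{theorem}\label{maintheorem}
Assume GCH, and let $\delta$ be a measurable cardinal with $o(\delta)>\omega_1^2$. Then there is a forcing extension in which GCH holds, $\delta=\omega_2$, and
\[
\binom{\omega_2}{\omega_1}\to\binom{\omega_1}{\omega_1}_\omega
\qquad\text{and}\qquad
\omega_2\to(\omega_1^2)^2_\omega .
\]
If $o(\delta)\geq\delta$, then the same extension satisfies $\binom{\omega_2}{\omega_1}\to\binom{\tau}{\omega_1}_\omega$ for all $\tau<\omega_2$.
\end{theorem}

\noindent Here $o(\delta)>\zeta$ means that there is a sequence of $\zeta+1$ normal measures on $\delta$ which is increasing in the Mitchell order. By \cite{Mitchell}, assuming GCH adds no consistency strength. All of these relations are therefore much weaker in consistency strength than a strong cardinal.

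The proof has two ingredients. Theorem~\ref{thm_systems} uses an iteration of Prikry type forcings to produce transfinite analogues of the finite powers of a normal measure. The method of gluing measures together in this way is due to Gitik~\cite{Gitik86} and was developed by Hayut and Poveda~\cite{HP}. Theorem~\ref{thm_intersection} is the main new step. It shows that after the Levy collapse these measures provide the countable intersection property for which Laver used his ideal. Its proof combines the end-extension of countable models by measurable indiscernibles with an induction modeled on the preservation theorem for proper forcing; both techniques are from Shelah~\cite[Chapters III and XII]{Shelah}. The homogeneous sets are then built in Section~\ref{sec_proof}, by recursions of length $\omega_1$ in the tradition of \cite{Laver,Kanamori,FH}.

With countably many colors, one cannot hope to start from a large cardinal that is compatible with $V=L$. A family of $\omega_2$ pairwise eventually different functions from $\omega_1$ to $\omega$ is a counterexample even to $\binom{\omega_2}{\omega_1}\to\binom{2}{\omega_1}_\omega$. The existence of such a family is the transversal hypothesis, and its failure implies that $0^\sharp$ exists (see Donder and Levinski~\cite{DL}).

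\section{Preliminaries}\label{sec_prelim}

\subsection{Systems of measures}

We write $[\delta]^\beta$ for the set of increasing $\beta$-sequences of ordinals below $\delta$, and $\lh(s)$ for the length of a sequence $s$.

\begin{definition}\label{def_system}
Let $U$ be a normal measure on $\delta$ and let $\zeta<\delta$. A \emph{$U$-system of length $\zeta$} is a family $\vec W=\langle W_{t,\beta}: t\in[\delta]^{\leq\zeta},\ \lh(t)\leq\beta\leq\zeta\rangle$ with the following properties.
\begin{enumerate}
\item[(S1)] $W_{t,\beta}$ is a $\delta$-complete ultrafilter on $[\delta]^\beta$ which concentrates on extensions of $t$.
\item[(S2)] If $\beta=\lh(t)+1$, then $Z\in W_{t,\beta}$ iff $\{y: t^\frown y\in Z\}\in U$.
\item[(S3)] If $\lh(t)\leq\beta\leq\gamma$, then $Z\in W_{t,\gamma}$ iff $\{s\in[\delta]^\beta: Z\in W_{s,\gamma}\}\in W_{t,\beta}$.
\end{enumerate}
For limit $\zeta$, a \emph{partial} $U$-system of length $\zeta$ is defined in the same way, but only for $\beta<\zeta$.
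\end{definition}

Clauses (S2) and (S3) tell us how to extend any system of length $\zeta$ to one of length $\zeta+1$, so only the limit levels present a difficulty.

\begin{lemma}\label{lem_normal}
Let $\vec W$ be a (partial) $U$-system and let $\lh(t)=\alpha$.
\begin{enumerate}
\item If $\alpha\leq\beta\leq\gamma$, then $s\mapsto s\rest\beta$ projects $W_{t,\gamma}$ to $W_{t,\beta}$.
\item If $\alpha<\beta$ and $F(s)\in V_{s(\alpha)}$ for $W_{t,\beta}$-almost all $s$, then $F$ is constant on a set in $W_{t,\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from (S1) and (S3). For (2), clauses (S2) and (S3) show that for $U$-almost all $y$, the function $F$ maps a set in $W_{t^\frown y,\beta}$ into $V_y$. By $\delta$-completeness it has a constant value $f(y)\in V_y$ on such a set. By normality $f$ is constant on a set in $U$. Now apply (S3) again.
\end{proof}

Throughout, $\P$ denotes the Levy collapse $\Col(\omega_1,{<}\delta)$. For $q\in\P$ we write $q\rest\gamma$ and $q\rest[\gamma,\delta)$ for the parts of $q$ with support in the indicated interval. For inaccessible $y<\delta$ we let $\P_y=\Col(\omega_1,{<}y)=\P\cap V_y$. We can now state the general form of our result.

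\begin{theorem}\label{thm_general}
Suppose that $\omega_1\leq\tau<\delta$, that $U$ is a normal measure on $\delta$, and that there is a $U$-system of length $\omega_1\cdot\tau$. Then $\P$ forces $\binom{\omega_2}{\omega_1}\to\binom{\tau}{\omega_1}_\omega$ and $\omega_2\to(\omega_1^2)^2_\omega$.
\end{theorem}

\subsection{Templates}

Fix a normal measure $U$ on $\delta$ and a $(V,\P)$-generic filter $G$. In $V[G]$, the ideal generated by the $U$-null sets has a countably closed dense family of positive sets (see \cite{GJM}). We need an explicit description of this family.

\begin{definition}
A \emph{template} is a function $p\in V$ such that $\dom(p)\in U$ and each $p(y)$ is a condition in $\P$ with support in $[y,\delta)$. We write $p'\leq p$ if $\dom(p')\subseteq\dom(p)$ and $p'(y)\leq p(y)$ for all $y\in\dom(p')$. In $V[G]$ we let
\[
[p]=\{y\in\dom(p): p(y)\in G\}.
\]
\end{definition}

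Every decreasing $\omega$-sequence of templates has a lower bound, and $p'\leq p$ implies $[p']\subseteq[p]$.

\begin{lemma}\label{lem_dichotomy}
In $V[G]$, let $S\subseteq\delta$ and let $p$ be a template. Either $[p']\subseteq S$ for some $p'\leq p$, or $[p]\cap S\cap A=\emptyset$ for some $A\in U$.
\end{lemma}

\begin{proof}
Fix a name $\dot S$ and $r\in\P$. If $r\cup p(y)\forces y\notin\dot S$ for $U$-almost all $y$, then $r$ forces the second alternative. Otherwise, for almost all $y$ choose $r_y\leq r\cup p(y)$ forcing $y\in\dot S$. On a set in $U$, the condition $r_y\rest y$ has a constant value $r'\leq r$. On that set put $p'(y)=r_y\rest[y,\delta)$. Then $r'$ forces $[p']\subseteq\dot S$.
\end{proof}

Given $c:[\delta]^2\to\omega$, let $E_i(x)=\{y>x: c(x,y)=i\}$.

\begin{lemma}\label{lem_colors}
In $V[G]$, let $c:[\delta]^2\to\omega$. There is a template $p^*$ with the following property. Suppose that $p\leq p^*$ and that $i$ is the color of some pair from $[p^*]$. Then there is an $A\in U$ such that for each $x\in[p]\cap A$ there is a $p'\leq p$ with $[p']\subseteq E_i(x)$.
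\end{lemma}

\begin{proof}
By countable closure, choose $p^*$ so that every color which occurs on $[p^*]$ occurs on $[p]$ for all $p\leq p^*$. Given $p$ and $i$, let $B$ be the set of $x\in[p]$ for which there is no $p'$ as required. If the conclusion fails, Lemma~\ref{lem_dichotomy} gives $p_1\leq p$ with $[p_1]\subseteq B$. It also gives, for each $x\in B$, a set $A_x\in U$ disjoint from $[p]\cap E_i(x)$. Let $A_x=\delta$ for $x\notin B$. Since $\P$ is $\delta$-c.c.\ and $U$ is $\delta$-complete, we may shrink these sets so that $\langle A_x:x<\delta\rangle\in V$. Let $p_2$ be the restriction of $p_1$ to their diagonal intersection. Then $i$ does not occur on $[p_2]$, a contradiction.
\end{proof}

\section{Adding systems of measures}\label{sec_systems}

\begin{theorem}\label{thm_systems}
Assume GCH and let $\delta$ be measurable. There is a $\delta$-c.c.\ poset $\I\subseteq V_\delta$, adding no subsets of $\omega_1$, with the following property. For every limit ordinal $\zeta<\delta$ with $o(\delta)>\zeta$, the poset $\I$ forces that there are a normal measure $U$ on $\delta$ and a $U$-system of length $\zeta$.
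\end{theorem}

\subsection{Adding a branch through a partial system}

Let $\vec W$ be a partial $U$-system on $\delta$ of limit length $\zeta$. Call $B\subseteq[\delta]^{<\zeta}$ \emph{$t$-large} if $B\cap[\delta]^\beta\in W_{t,\beta}$ whenever $\lh(t)\leq\beta<\zeta$.

A condition in $\T(\vec W)$ is a pair $(t,A)$ such that $t\in A\subseteq[\delta]^{<\zeta}$, every member of $A$ extends $t$, the set $A$ is closed under initial segments of length at least $\lh(t)$, and $A$ is $s$-large for every $s\in A$. Put $(t',A')\leq(t,A)$ if $A'\subseteq A$, and $(t',A')\leq^*(t,A)$ if moreover $t'=t$. Any fewer than $\delta$ conditions with the same stem have a common direct extension. The stem of $(t,A)$ can be lengthened to any $s\in A$, so the union of the stems in a generic filter is a member of $[\delta]^\zeta$. Let $\dot b$ name this sequence.

\begin{lemma}\label{lem_Prikry}
\leavevmode
\begin{enumerate}
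\item If $B$ is $t$-large, then there is a condition $(t,A)$ with $A\subseteq B$.
\item Suppose $(t,A)$ is a condition, $C\in W_{t,\beta}$, and $(s,A^s)$ is a condition for each $s\in C$. Then $\{(s,A^s):s\in C\}$ is predense below some direct extension of $(t,A)$.
\item $\T(\vec W)$ has the Prikry property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B_0=B$. Let $B_{n+1}$ consist of those $s\supseteq t$ such that $B_n$ is $s$-large and $s\rest\beta\in B_n$ whenever $\lh(t)\leq\beta\leq\lh(s)$. By (S3), Lemma~\ref{lem_normal}(1) and $\delta$-completeness, each $B_n$ is $t$-large. Take $A=\bigcap_nB_n$.

(2) Let $B$ be the set of $s'\in A$ such that either $\lh(s')<\beta$, or else $s'\rest\beta\in C$ and $s'\in A^{s'\rest\beta}$. By (S3) this set is $t$-large. Let $(t,A^*)$ be given by (1). Any extension of $(t,A^*)$ whose stem has length at least $\beta$ extends one of the $(s,A^s)$.

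(3) Fix a sentence $\varphi$ and a condition $(t,A)$. Divide the $s\in A$ into three classes, according to whether some condition with stem $s$ forces $\varphi$, some such condition forces $\neg\varphi$, or neither. By (1) we may shrink $A$ so that the class of $s$ depends only on $\lh(s)$. Some extension of $(t,A)$ decides $\varphi$, so some level $C$ of $A$ lies in one of the first two classes. Apply (2).
\end{proof}

\subsection{The iteration}

We use Gitik's Easton support iteration of Prikry type forcings, and we need only the following facts about it; see \cite{Gitik86} and \cite[Section 6.3]{GitikHandbook}.

\begin{fact}\label{fact_Gitik}
Let $\delta$ be Mahlo. Let $\I=\I_\delta$ be the Easton support iteration of Prikry type forcings $\dot\LL_\lambda$, for $\lambda<\delta$, which are trivial unless $\lambda$ is Mahlo. Suppose each $\dot\LL_\lambda$ is forced to have size at most $2^{2^\lambda}$ and a ${<}\lambda$-closed direct extension order. Then $\I\subseteq V_\delta$ is $\delta$-c.c.\ and adds no subsets of $\omega_1$. For each Mahlo $\lambda<\delta$ it factors as $\I_\lambda*\dot\LL_\lambda*\dot\R$, where $\dot\R$ is forced to have the Prikry property and a ${\leq}\lambda$-closed direct extension order.
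\end{fact}

At a Mahlo stage $\lambda$, let $\LL_\lambda$ be the lottery sum of a one-element poset and of all the posets $\T(\vec W)$, where $\vec W$ ranges over the partial systems on $\lambda$ in $V^{\I_\lambda}$. The direct extensions of the greatest element are the point of the trivial summand and the conditions with empty stem. By Lemma~\ref{lem_Prikry}, Fact~\ref{fact_Gitik} applies. Let $g$ be $(V,\I)$-generic.

\begin{lemma}\label{lem_limit}
Suppose $2^\delta=\delta^+$, let $D$ be a normal measure on $\delta$, and let $j:V\to M=\Ult(V,D)$.
\begin{enumerate}
\item In $V[g]$ there is a normal measure on $\delta$.
\item In $V[g]$, every partial system $\vec W\in M[g]$ on $\delta$ of limit length $\zeta$ extends to a system of length $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $j(\I)=\I*\dot\LL_\delta*\dot\R$. The embedding $j$ fixes every condition in $\I$, and $M[g]$ is closed under $\delta$-sequences in $V[g]$.

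We begin with (2). The poset $\T=\T(\vec W)$ is a summand of $\LL_\delta$. List the nice $\I$-names for subsets of $[\delta]^\zeta$ as $\langle\dot Z_\nu:\nu<\delta^+\rangle$. In $V[g]$, recursively choose $\T$-names $\dot r_\nu\in M[g]$ for conditions in $\dot\R$, so that the sequence is forced to be $\leq^*$-decreasing and $\dot r_\nu$ is forced to decide whether $\dot b\in j(\dot Z_\nu)$. This is possible by Fact~\ref{fact_Gitik}, because every proper initial segment of the sequence lies in $M[g]$. For $t\in[\delta]^{<\zeta}$ define
\[
\dot Z^g\in W_{t,\zeta}\iff
\exists A\ \exists\nu\ \ \big((t,A),\dot r_\nu\big)\forces^{M[g]}\dot b\in j(\dot Z).
\]
Since $j$ fixes the conditions in $g$, this does not depend on the name $\dot Z$, and $W_{t,\zeta}$ is closed under supersets. Any fewer than $\delta$ witnesses $((t,A),\dot r_\nu)$ have a common extension of the same form, so $W_{t,\zeta}$ is a $\delta$-complete filter. It concentrates on extensions of $t$, and it is an ultrafilter by Lemma~\ref{lem_Prikry}(3). For $\lh(t)=\zeta$ let $W_{t,\zeta}$ be principal.

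It remains to check (S3) when $\beta<\gamma=\zeta$. Suppose that $C\in W_{t,\beta}$, and that for each $s\in C$ the pair $A^s,\nu_s$ witnesses $\dot Z^g\in W_{s,\zeta}$. As $|C|\leq\delta$, there is a $\nu<\delta^+$ above every $\nu_s$. Lemma~\ref{lem_Prikry}(2) gives an $A$ such that $A,\nu$ witness $\dot Z^g\in W_{t,\zeta}$. The converse follows by taking complements.

For (1), use the trivial summand of $\LL_\delta$, let the $\dot r_\nu$ decide the statements $\delta\in j(\dot Z)$ for names $\dot Z$ of subsets of $\delta$, and define an ultrafilter in the same way. If $\dot f$ names a regressive function, then a single $\dot r_\nu$ decides all the statements $j(\dot f)(\delta)=\xi$ for $\xi<\delta$, and so it forces one of them. Hence the ultrafilter is a normal measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_systems}]
Let $\langle D_\alpha:\alpha\leq\zeta\rangle$ be increasing in the Mitchell order. Put $M_\alpha=\Ult(V,D_\alpha)$ and $M_{\zeta+1}=V$. These models satisfy GCH and compute the same $\I$, and their extensions by $g$ all have the same $V_{\delta+1}$. If $\alpha<\beta$, then $\Ult(M_\beta,D_\alpha)$ and $M_\alpha$ have the same $V_{\delta+2}$. A measure or a system on $\delta$ has an $\I$-name coded by a subset of $V_{\delta+1}$. So if it belongs to $M_\alpha[g]$, then it belongs to $\Ult(M_\beta,D_\alpha)[g]$ and hence to $M_\beta[g]$.

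Apply Lemma~\ref{lem_limit}(1) in $M_1$ to get $U\in M_1[g]$. We build a $U$-system level by level, so that its restriction to length $\alpha$ lies in $M_{\alpha+1}[g]$. Successor levels are determined by (S2) and (S3). At a limit $\alpha\leq\zeta$, each earlier level lies in $M_\alpha[g]$. By closure under $\delta$-sequences the whole partial system does, and so it lies in $\Ult(M_{\alpha+1},D_\alpha)[g]$. Now apply Lemma~\ref{lem_limit}(2) to $D_\alpha$ inside $M_{\alpha+1}$.
\end{proof}

\section{Countable intersections in the Levy collapse}\label{sec_intersection}

Let $\Q$ be the tree ${}^{<\omega_1}\omega_1$, where $u\leq v$ means that $u$ extends $v$. It is the same in $V$ and in $V^\P$.

\begin{theorem}\label{thm_intersection}
Let $\vec W$ be a $U$-system on $\delta$ of length $\zeta$, let $t\in[\delta]^{<\zeta}$, and let $G$ be $(V,\P)$-generic. In $V[G]$, suppose that $d:\Q\times\delta\to\omega$ and that $p_0$ is a template. Then there are $u_0\in\Q$, $i<\omega$, a template $p\leq p_0$ and a set $Z\in W_{t,\zeta}$ with the following property. For every $s\in Z$ and every countable $T\subseteq[p]\cap(\ran(s)\setminus\ran(t))$, the set
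\[
\{u\in\Q: d(u,y)=i\text{ for all }y\in T\}
\]
is dense below $u_0$.
\end{theorem}

We work in $V$ with a name $\dot d$, which we may assume is forced to be a function from $\Q\times\delta$ to $\omega$.

\subsection{Good triples}

Fix a regular $\theta>2^{\delta}$. In this section a \emph{model} is a countable $X\prec H_\theta$ containing $U$, $\vec W$, $t$, $\dot d$ and $p_0$. If $X$ is a model and $z\in V_\delta$, then
\[
X[z]=\{f(z): f\in X\text{ is a function with domain }V_\delta\}
\]
is the least model which includes $X\cup\{z\}$. A \emph{triple} is a tuple $(X,u,r)$ such that $X$ is a model, $(u,r)\in\Q\times\P$, and for every dense open $D\subseteq\Q\times\P$ in $X$, the pair $(u,r)$ extends a member of $D\cap X$. By countable closure, every pair in $X\cap(\Q\times\P)$ has an extension of this kind.

An \emph{extension} of $(X,u,r)$ is a triple $(X',u,r')$ with $X\subseteq X'$ and $r'\leq r$. Note that $u$ does not change. The union of an $\omega$-chain of extensions is again a triple.

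\begin{lemma}\label{lem_extend}
Let $(X,u,r)$ be a triple and let $X'\supseteq X$ be a model. Suppose $y\in X'\cap\delta$ is inaccessible, $X'\cap V_y\subseteq X$ and $r\in\P_y$. Let $q\in X'\cap\P$ satisfy $r\leq q\rest y$.
\begin{enumerate}
\item For every dense open $D\subseteq\Q\times\P$ in $X'$ there is $(v,q')\in D\cap X'$ with $u\leq v$, $q'\leq q$ and $r\leq q'\rest y$.
\item There is an $r'\leq r,q$ such that $(X',u,r')$ is a triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(v,a)\in\Q\times\P_y$ such that either $a$ is incompatible with $q\rest y$, or $a=q'\rest y$ for some $q'\leq q$ with $(v,q')\in D$. They form a dense subset of $\Q\times\P_y$. Let $\mathcal A\in X'$ be a maximal antichain of such pairs. As $\Q\times\P_y$ is $y$-c.c., we have $\mathcal A\in V_y$, and so $\mathcal A\in X$. Since $\mathcal A$ is also maximal in $\Q\times\P$, the pair $(u,r)$ extends some $(v,a)\in\mathcal A\cap X$. Then $a$ is compatible with $q\rest y$, and elementarity provides $q'\in X'$ as in (1).

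For (2), apply (1) to each dense open set in $X'$ in turn. This gives $q\geq q_0\geq q_1\geq\cdots$, and we take $r'=r\cup\bigcup_nq_n$.
\end{proof}

\begin{definition}\label{def_good}
Let $(X,u,r)$ be a triple, $p\in X$ a template and $i<\omega$. The triple is \emph{$(p,i)$-good} if for every extension $(X',u,r')$ and every template $p'\leq p$ in $X'$, the following holds for $U$-almost all $y$:
\begin{equation}\label{eq_good}
\parbox{4in}{there is an extension $(X'',u,r'')$ of $(X',u,r')$ such that $y\in X''$, $r''\leq p'(y)$ and $r''\forces\dot d(u,y)=i$.}
\end{equation}
\end{definition}

\begin{lemma}\label{lem_good}
Every triple has an extension which is $(p,i)$-good for some $p\leq p_0$ and $i<\omega$.
\end{lemma}

\begin{proof}
We start with an observation. Let $(X,u,r)$ be a triple, let $p\in X$ be a template, and let $\langle D(y):y<\delta\rangle\in X$ be a sequence of dense open subsets of $\Q\times\P$. Then $X$ contains a template $p'\leq p$ and a pair $(v,a)\geq(u,r)$ such that
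\begin{equation}\label{eq_dense}
(v,a\cup p'(y))\in D(y)\quad\text{for all }y\in\dom(p').
\end{equation}
It is enough to see that the pairs $(v,a)$ which admit such a $p'$ form a dense open set. Given $(v_0,a_0)$, choose $(v_y,r_y)\in D(y)$ below $(v_0,a_0\cup p(y))$ for almost every $y$. By normality, $(v_y,r_y\rest y)$ has a constant value $(v,a)$ on a set in $U$, and on this set we put $p'(y)=r_y\rest[y,\delta)$. For openness, remove an initial segment from $\dom(p')$.

Now suppose that no extension of $(X_0,u,r_0)$ is good as required. We build a chain of extensions $(X_n,u,r_n)$ and decreasing templates $p_n\in X_n$, starting from $p_0$. At step $n$, bookkeeping hands us a sequence of dense open sets in $X_n$, and we choose $p_n'\leq p_n$ in $X_n$ as in \eqref{eq_dense}. The triple $(X_n,u,r_n)$ is not $(p'_n,n)$-good. So it has an extension $(X_{n+1},u,r_{n+1})$, with a template $p_{n+1}\leq p'_n$ in $X_{n+1}$, such that \eqref{eq_good} fails for the color $n$ at every $y$ in some $B_n\in U$. Let $X=\bigcup_nX_n$ and $r=\bigcup_nr_n$. We arrange the bookkeeping so that every sequence in $X$ is treated.

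Choose $y\in\bigcap_n(B_n\cap\dom(p_n))$ above the support of $r$, and let $r'=r\cup\bigcup_np_n(y)$. Every dense open set in $X[y]$ has the form $D(y)$ for one of the sequences we treated. So by \eqref{eq_dense}, $(X[y],u,r')$ is a triple. Take $r''\leq r'$ and $n<\omega$ with $r''\forces\dot d(u,y)=n$. Then $(X[y],u,r'')$ contradicts $y\in B_n$.
\end{proof}

\begin{lemma}\label{lem_uniform}
For every $r_*\in\P$ there are $u_0\in\Q$, $r_0\leq r_*$, $p\leq p_0$ and $i<\omega$ with the following property. For all $(u_1,r_1)\leq(u_0,r_0)$ and all $z\in H_\theta$, there is a $(p,i)$-good triple $(X,u,r)$ with $z\in X$ and $(u,r)\leq(u_1,r_1)$.
\end{lemma}

\begin{proof}
Suppose not. For $p\leq p_0$ and $i<\omega$, let $D_{p,i}$ be the set of $(u_1,r_1)$ such that, for some $z=z(p,i,u_1,r_1)$, there is no such triple. Each $D_{p,i}$ is open, and dense below $(\emptyset,r_*)$. The functions $(p,i)\mapsto D_{p,i}$ and $z(\cdot)$ belong to $H_\theta$. By Lemma~\ref{lem_good} there is a triple $(X,u,r)$, with $r\leq r_*$ and with $r_*$ and both functions in $X$, which is $(p,i)$-good for some $p\leq p_0$ in $X$ and some $i$. Then $D_{p,i}\in X$, so $(u,r)$ extends some $(u_1,r_1)\in D_{p,i}\cap X$. But $z(p,i,u_1,r_1)\in X$, a contradiction.
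\end{proof}

\subsection{Extending a triple along a sequence}

Fix $u_0$, $r_0$, $p$ and $i$ as in Lemma~\ref{lem_uniform}. Let $\alpha_0=\lh(t)$. Let $j:V\to M$ be the ultrapower by $W_{t,\zeta}$, and let $\vk=\langle\kappa_\alpha:\alpha<\zeta\rangle$ be represented by the identity function. Put $\kappa_\zeta=j(\delta)$. For $\alpha_0\leq\alpha\leq\zeta$ let
\[
\cH_\alpha=\{j(f)(\vk\rest\alpha): f\in V,\ \dom(f)=[\delta]^\alpha\}.
\]
These classes form an increasing chain of elementary substructures of $M$, from $\ran(j)$ to $M$ itself. Each is closed under $\omega$-sequences. They have two further properties, in which the rank hierarchy is that of $M$.
\begin{enumerate}
\item[(H1)] If $\alpha\leq\beta$, then $\vk\rest\beta$ belongs to every set in $j(\vec W)_{\vk\rest\alpha,\beta}\cap\cH_\alpha$. In particular, if $\alpha<\zeta$, then $\kappa_\alpha$ belongs to every set in $j(U)\cap\cH_\alpha$, and so it is inaccessible in $M$.
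\item[(H2)] $\cH_\alpha\cap V_{j(\delta)}=V_{\kappa_\alpha}$. In particular $\kappa_{\alpha_0}=\delta$.
\end{enumerate}
Property (H1) follows from (S3) and \L o\'s's theorem. In (H2) we may assume $\alpha<\zeta$, and then the inclusion from left to right follows from (H1). Conversely, suppose $j(F)(\vk)\in V_{\kappa_\alpha}$. By (S3) and Lemma~\ref{lem_normal}(2), for $W_{t,\alpha}$-almost every $s$ the function $F$ has a constant value $f(s)$ on a set in $W_{s,\zeta}$. Then $j(F)(\vk)=j(f)(\vk\rest\alpha)$.

\begin{lemma}\label{lem_main}
In $M$, suppose that $u_1\leq u_0$, that $e\subseteq[\alpha_0,\zeta)$ is countable, and that $q\in j(\P)$ extends $r_0$ and extends $j(p)(\kappa_\gamma)$ for every $\gamma\in e$. Then there is $(u,a)\leq(u_1,q)$ such that $a\forces j(\dot d)(u,\kappa_\gamma)=i$ for all $\gamma\in e$.
\end{lemma}

\begin{proof}
Write $q=j(f)(\vk)$. We have $q\rest\delta\in\P$, so Lemma~\ref{lem_uniform} gives a $(p,i)$-good triple $(X,u,r)$ in $V$ with $f,e\in X$ and $(u,r)\leq(u_1,q\rest\delta)$. Its image $(j[X],u,r)$ is $(j(p),i)$-good in $M$. For the rest of the proof, models, triples and templates are understood in the sense of $M$.

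Let $E=X\cap[\alpha_0,\zeta]$. This set is countable, contains $\alpha_0$ and $\zeta$, and includes $e$. For $\alpha\in E$, an \emph{$\alpha$-stage} is a pair $(Y,a)\in\cH_\alpha$ such that $(Y,u,a)$ is an extension of $(j[X],u,r)$ and $\vk\rest\alpha\in Y$. By (H2), such an $a$ lies in $V_{\kappa_\alpha}$.

\begin{claim}\label{claim_end}
If $(Y,a)$ is an $\alpha$-stage and $\alpha\leq\beta\in E$, then $Y[\vk\rest\beta]\cap V_{\kappa_\alpha}\subseteq Y$.
\end{claim}

\begin{proof}
We may assume $\alpha<\beta$. Suppose $F\in Y$ and $F(\vk\rest\beta)\in V_{\kappa_\alpha}$. The measure $W=j(\vec W)_{\vk\rest\alpha,\beta}$ belongs to $Y$, and $Y\subseteq\cH_\alpha$. By (H1), $F(s)\in V_{s(\alpha)}$ for $W$-almost all $s$. So $F$ has a constant value $z$ on a set in $W$, by Lemma~\ref{lem_normal}(2). Then $z\in Y$, and $F(\vk\rest\beta)=z$ by (H1).
\end{proof}

\begin{claim}\label{claim_induction}
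Let $\alpha\leq\beta$ be in $E$ and let $(Y,a)$ be an $\alpha$-stage. Suppose $b\in j(\P)\cap Y[\vk\rest\beta]$ satisfies $b\leq q\rest\kappa_\beta$ and $a\leq b\rest\kappa_\alpha$. Then there is a $\beta$-stage $(Y',a')$ such that $Y\subseteq Y'$, $a'\leq a,b$, and $a'\forces j(\dot d)(u,\kappa_\gamma)=i$ for all $\gamma\in e\cap[\alpha,\beta)$.
\end{claim}

\begin{proof}
We argue by induction on $\beta$. By (H2) we have $b\in V_{\kappa_\beta}$, so the case $\beta=\alpha$ is trivial. If $\gamma\in E\cap[\alpha,\beta)$, then $b\rest\kappa_\gamma\in Y[\vk\rest\gamma]$. This follows from the proof of Claim~\ref{claim_end}, applied to the model $Y[\vk\rest\gamma]\in\cH_\gamma$. Hence the induction hypothesis applies to $b\rest\kappa_\gamma$.

Suppose first that $\beta=\gamma+1$. Then $\gamma\in E$. Let $(Y_1,a_1)$ be a $\gamma$-stage obtained from the induction hypothesis for $b\rest\kappa_\gamma$. Note that $b\in Y_1[\vk\rest\beta]=Y_1[\kappa_\gamma]$.

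If $\gamma\notin e$, let $Y'=Y_1[\kappa_\gamma]$. By Claim~\ref{claim_end} and Lemma~\ref{lem_extend}(2), there is an $a'\leq a_1,b$ such that $(Y',u,a')$ is a triple. By elementarity we may take $a'\in\cH_\beta$.

If $\gamma\in e$, write $b\rest[\kappa_\gamma,j(\delta))=F(\kappa_\gamma)$ with $F\in Y_1$. The condition $j(p)(\kappa_\gamma)$ lies in $V_{\kappa_\beta}$ by (H2), and $q$ extends it, so $F(\kappa_\gamma)$ extends it too. Let $A\in Y_1$ be the set of $y\in\dom(j(p))$ such that $F(y)$ is a condition with support in $[y,j(\delta))$ which extends $j(p)(y)$. Since $\kappa_\gamma\in A$, (H1) gives $A\in j(U)$. Thus $F\rest A$ is a template in $Y_1$ below $j(p)$. By goodness, \eqref{eq_good} holds for $(Y_1,u,a_1)$ and $F\rest A$ at $j(U)$-almost every $y$. The set of these $y$ belongs to $\cH_\gamma$, so it contains $\kappa_\gamma$. Choose a witness $(Y',u,a')$ for $y=\kappa_\gamma$ in $\cH_\beta$. Then $(Y',a')$ is as required.

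Suppose finally that $\beta>\alpha$ is a limit ordinal. The set $E\cap\beta$ is countable and has no largest element. Let $\alpha=\gamma_0<\gamma_1<\cdots$ be cofinal in it. Starting with $(Y_0,a_0)=(Y,a)$ and $b_0=b$, we construct $\gamma_n$-stages $(Y_n,a_n)$ and decreasing conditions $b_n\in Y_n[\vk\rest\beta]$ such that $a_n\leq b_n\rest\kappa_{\gamma_n}$.

At step $n$, bookkeeping hands us a dense open set $D_n\subseteq\Q\times j(\P)$ in $Y_n[\vk\rest\beta]$. By Claim~\ref{claim_end} and Lemma~\ref{lem_extend}(1), there is $(v_n,b_{n+1})\in D_n\cap Y_n[\vk\rest\beta]$ with
\[
u\leq v_n,\qquad b_{n+1}\leq b_n,\qquad a_n\leq b_{n+1}\rest\kappa_{\gamma_n}.
\]
Apply the induction hypothesis to $(Y_n,a_n)$ and $b_{n+1}\rest\kappa_{\gamma_{n+1}}$ to obtain $(Y_{n+1},a_{n+1})$.

Let $Y'=\bigcup_nY_n[\vk\rest\beta]$, and arrange the bookkeeping so that every dense open set in $Y'$ is some $D_n$. Each $a_n\cup b_n$ is a condition, because the support of $a_n$ lies below $\kappa_{\gamma_n}$. These conditions decrease; let $a'$ be their union. The pairs $(v_n,b_{n+1})$ witness that $(Y',u,a')$ is a triple, and $(Y',a')\in\cH_\beta$ by closure under $\omega$-sequences. Every $\gamma\in e\cap[\alpha,\beta)$ lies in some interval $[\gamma_n,\gamma_{n+1})$, so $a'$ forces the required values.
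\end{proof}

To finish the proof of Lemma~\ref{lem_main}, apply Claim~\ref{claim_induction} to the $\alpha_0$-stage $(j[X],r)$, with $\beta=\zeta$ and $b=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_intersection}]
By density we may assume that the condition $r_0$ from Lemma~\ref{lem_uniform} is in $G$. Let $Z$ be the set of $s\in[\delta]^\zeta$ extending $t$ for which the statement of Lemma~\ref{lem_main} holds in $V$, with $s$, $\P$, $p$, $\dot d$ in place of $\vk$, $j(\P)$, $j(p)$, $j(\dot d)$. By \L o\'s's theorem, $Z\in W_{t,\zeta}$.

Let $s\in Z$, let $T$ be as in the theorem, and let $u_1\leq u_0$. Then $T\in V$, and $q_0=r_0\cup\bigcup_{y\in T}p(y)$ is a condition in $G$. Since $s\in Z$, every $q\leq q_0$ has an extension which, for some $u\leq u_1$, forces $\dot d(u,y)=i$ for all $y\in T$. Some such extension belongs to $G$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

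We first prove Theorem~\ref{thm_general}. Let $\vec W$ be a $U$-system of length $\zeta=\omega_1\cdot\tau$, and let $G$ be $(V,\P)$-generic. Let $c\in V[G]$ be a coloring of either of the two kinds, and fix a name $\dot c$ for it.

\subsection{A typical sequence}

In $V$, fix a large regular $\chi$ and a continuous chain $\langle N_\eta:\eta<\delta\rangle$ of elementary submodels of $H_\chi$ of size less than $\delta$. We require that $U,\vec W,\dot c\in N_0$, and that $N_{\eta+1}$ includes $\{N_\eta\}\cup V_\eta\cup{}^\omega N_\eta$. Fix a bijection $\phi:\delta\to\bigcup_\eta N_\eta$. Let $C\in U$ be the set of inaccessible $y$ such that $N_y\cap V_\delta=V_y$ and $N_y=\phi[y]$.

If $\lh(t)=\alpha<\zeta$, then $W_{t,\zeta}$-almost every $s$ has $s(\alpha)\in C$ and belongs to every set in $W_{t,\zeta}\cap N_{s(\alpha)}$. Otherwise, by Lemma~\ref{lem_normal}(2), the $\phi$-index of a counterexample would be constant almost everywhere, which is absurd. So by (S3) and $\delta$-completeness we may fix $s\in[\delta]^\zeta\cap V$ such that
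\begin{equation}\label{eq_typical}
s(\alpha)\in C\quad\text{and}\quad s\in\bigcap\big(W_{s\rest\alpha,\zeta}\cap N_{s(\alpha)}\big)\qquad\text{for all }\alpha<\zeta.
\end{equation}
For $\xi<\tau$, let $A_\xi=\{s(\omega_1\cdot\xi+\nu):\nu<\omega_1\}$ be the $\xi$-th \emph{block} of $s$. Put $y_\xi=\min A_\xi$ and $\lambda_\xi=\sup A_\xi$.

\begin{lemma}\label{lem_typical}
The following hold in $V[G]$, for $y\in\ran(s)$ and $\xi<\tau$.
\begin{enumerate}
\item $N_y[G]\prec H_\chi^{V[G]}$ is closed under $\omega$-sequences, and $N_y[G]\cap V=N_y$.
\item The point $y$ belongs to every set in $U\cap N_y$.
\item If $p\in N_y$ is a template, $S\in N_y[G]$ is a subset of $\delta$, and $y\in[p]\cap S$, then $[p']\subseteq S$ for some $p'\leq p$.
\item If $p\in N_{\lambda_\xi}$ is a template, then $[p]\cap A_\xi$ is unbounded in $\lambda_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard, since $N_y$ is closed under $\omega$-sequences in $V$ and includes each antichain of $\P$ that it contains. Part (2) follows from \eqref{eq_typical}, (S2) and Lemma~\ref{lem_normal}(1). If (3) failed, then Lemma~\ref{lem_dichotomy} and (1) would give an $A\in U\cap N_y$ disjoint from $[p]\cap S$, contrary to (2).

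For (4), note that $p\in N_y$ for all sufficiently large $y\in A_\xi$. For these $y$ we have $y\in\dom(p)$ by (2). Also $p(y)\in N_{\lambda_\xi}$, so the support of $p(y)$ lies in $[y,\lambda_\xi)$. Conditions are countable, so any given condition is compatible with $p(y)$ for all sufficiently large $y\in A_\xi$. Now use genericity.
\end{proof}

We use part (1) without comment to choose witnesses inside the models $N_y[G]$.

\subsection{The polarized relation}

Suppose $c:\delta\times\omega_1\to\omega$. Inside $N_{y_0}[G]$, apply Theorem~\ref{thm_intersection} to $d(u,y)=c(y,\lh(u))$, with $t=\emptyset$ and any template. By \eqref{eq_typical}, $s$ belongs to the resulting set $Z$. We obtain a template $p\in N_{y_0}$ and a color $i$ such that, for every countable $T\subseteq[p]\cap\ran(s)$, there are unboundedly many $\nu<\omega_1$ with $c(y,\nu)=i$ for all $y\in T$.

Let $\langle\sigma_\alpha:\alpha<\omega_1\rangle$ list $\tau$ without repetition. We choose decreasing templates $p_\alpha\leq p$ in $N_{y_0}$, together with points $w_\alpha$ and $\nu_\alpha$. Start with $p$, and take lower bounds at limits. Given $p_\alpha$, pick $w_\alpha\in[p_\alpha]\cap A_{\sigma_\alpha}$. Then pick $\nu_\alpha$ above all earlier $\nu_\beta$ so that $c(w_\beta,\nu_\alpha)=i$ for all $\beta\leq\alpha$. The set $S=\{y:c(y,\nu_\alpha)=i\}$ lies in $N_{y_0}[G]$ and contains $w_\alpha$. By Lemma~\ref{lem_typical}(3) there is a $p_{\alpha+1}\leq p_\alpha$ with $[p_{\alpha+1}]\subseteq S$, and we choose it in $N_{y_0}$.

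Then $c(w_\beta,\nu_\alpha)=i$ for all $\alpha,\beta<\omega_1$. The set of the $w_\beta$ has one point in each block, so it has order type $\tau$.

\subsection{The ordinary relation}

Suppose $c:[\delta]^2\to\omega$. Let $p^*\in N_{y_0}$ be as in Lemma~\ref{lem_colors}. We use the blocks $A_\xi$ with $\xi<\omega_1$.

We first describe how to \emph{open} block $\xi$, given a template $p_\xi\leq p^*$ in $N_{y_\xi}$. Work inside $N_{y_{\xi+1}}[G]$. Let $\cP_\xi$ be the set of templates below $p_\xi$ which lie in $N_{\lambda_\xi}$. It is countably closed and has size at most $\omega_1$ in $V[G]$. So by recursion on $\Q$ we can define an order preserving map $\pi_\xi:\Q\to\cP_\xi$ such that
\begin{equation}\label{eq_pi}
\{\pi_\xi(u^\frown\nu):\nu<\omega_1\}=\{p\in\cP_\xi:p\leq\pi_\xi(u)\}\qquad\text{for all }u\in\Q.
\end{equation}
By Lemma~\ref{lem_typical}(4), choose $x_\xi(u)\in A_\xi\cap[\pi_\xi(u)]$ so large that $\pi_\xi(u)\in N_{x_\xi(u)}$. Let $d(u,y)=c(x_\xi(u),y)$ for $y\geq\lambda_\xi$, and let $d(u,y)=0$ otherwise. Apply Theorem~\ref{thm_intersection} to $d$ and $p_\xi$, with $t=s\rest(\omega_1\cdot(\xi+1))$. In view of \eqref{eq_typical}, we obtain $u_\xi\in\Q$, a color $i_\xi$ and a template $p_\xi^+\leq p_\xi$ in $N_{y_{\xi+1}}$ such that:
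\begin{equation}\label{eq_block}
\parbox{4in}{for every countable $T\subseteq[p^+_\xi]\cap\bigcup_{\eta>\xi}A_\eta$ and every $u\leq u_\xi$, there is a $v\leq u$ with $T\subseteq E_{i_\xi}(x_\xi(v))$.}
\end{equation}
We also record a consequence of \eqref{eq_pi} and Lemma~\ref{lem_typical}(1):
\begin{equation}\label{eq_closed}
\parbox{4in}{if $x<\lambda_\xi$ and some template $p'\leq\pi_\xi(u)$ has $[p']\subseteq E_i(x)$, then $[\pi_\xi(u')]\subseteq E_i(x)$ for some $u'\leq u$.}
\end{equation}

Fix $h:\omega_1\to\omega_1$ such that $h(\alpha)\leq\alpha$ and each value is taken uncountably often. At stage $\alpha<\omega_1$ we open block $\alpha$ and choose a point $z_\alpha\in A_{h(\alpha)}$. For each $\eta\leq\alpha$ we also choose a node $u^\alpha_\eta\leq u_\eta$, and these nodes decrease with $\alpha$. Writing $F_\beta=E_{i_{h(\beta)}}(z_\beta)$, we maintain the following.
\begin{enumerate}
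\item[(a)] $p_\alpha\in N_{y_\alpha}$, and for all $\beta<\alpha$ we have $p_\alpha\leq p_\beta^+$ and $[p_\alpha]\subseteq F_\beta$.
\item[(b)] If $h(\alpha)\leq\eta\leq\alpha$, then $[\pi_\eta(u^\alpha_\eta)]\subseteq F_\alpha$.
\end{enumerate}
Let $p_0=p^*$. At limit $\alpha$, let $p_\alpha\in N_{y_\alpha}$ be a lower bound of the earlier $p_\beta$.

At stage $\alpha$, open block $\alpha$ using $p_\alpha$. Put $v_\alpha=u_\alpha$, and for $\eta<\alpha$ put $v_\eta=\bigcup_{\eta\leq\beta<\alpha}u^\beta_\eta$. Let $\xi=h(\alpha)$. The templates $p_\alpha^+$ and $\pi_\eta(v_\eta)$, for $\eta\leq\alpha$, all lie in $N_{y_{\alpha+1}}$. So we can choose points
\[
w\in A_{\alpha+1}\cap[p^+_\alpha]\qquad\text{and}\qquad w_\eta\in A_{\alpha+1}\cap[\pi_\eta(v_\eta)]\quad(\xi<\eta\leq\alpha).
\]
Let $T$ consist of these points and of all $z_\beta$ with $\beta<\alpha$ and $h(\beta)>\xi$. Each member of $T$ lies in $[p_\xi^+]$ and in a block above $A_\xi$. By \eqref{eq_block}, choose $v\leq v_\xi$ so that, with $z_\alpha=x_\xi(v)$, we have $T\subseteq F_\alpha$.

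It remains to secure (a) and (b). Since $w\in[p_\alpha^+]\cap F_\alpha$, Lemma~\ref{lem_typical}(3) gives a $p_{\alpha+1}\leq p_\alpha^+$ with $[p_{\alpha+1}]\subseteq F_\alpha$, and we choose it in $N_{y_{\alpha+1}}$. There are three cases for the nodes.
\begin{itemize}
\item If $\eta<\xi$, let $u^\alpha_\eta=v_\eta$.
\item If $\xi<\eta\leq\alpha$, then $w_\eta\in[\pi_\eta(v_\eta)]\cap F_\alpha$. So Lemma~\ref{lem_typical}(3) and \eqref{eq_closed} give $u^\alpha_\eta\leq v_\eta$ as in (b).
\item If $\eta=\xi$, note that $i_\xi=c(z_\alpha,w)$ is the color of a pair from $[p^*]$. Apply Lemma~\ref{lem_colors} to $\pi_\xi(v)$ and $i_\xi$. As $\pi_\xi(v)\in N_{z_\alpha}$, the resulting set $A\in U$ can be taken in $N_{z_\alpha}$, and then $z_\alpha\in[\pi_\xi(v)]\cap A$. Hence some $p'\leq\pi_\xi(v)$ has $[p']\subseteq F_\alpha$, and \eqref{eq_closed} gives $u^\alpha_\xi\leq v$ as in (b).
\end{itemize}
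This completes the recursion.

Let $\beta<\alpha$ and $\xi=h(\alpha)$. If $h(\beta)>\xi$, then $z_\beta\in F_\alpha$ by the choice of $T$. If $h(\beta)\leq\xi$, then $z_\alpha\in F_\beta$. This follows from (b) at stage $\beta$ when $\xi\leq\beta$, and from (a) at stage $\xi$ when $\beta<\xi$.

Thus each set $H_\xi=\{z_\alpha:h(\alpha)=\xi\}\subseteq A_\xi$ has order type $\omega_1$, and a pair from $\bigcup_\eta H_\eta$ whose smaller element lies in $H_\xi$ has color $i_\xi$. Choose $i$ such that $i_\xi=i$ for uncountably many $\xi$. The union of the corresponding sets $H_\xi$ is homogeneous and has order type $\omega_1^2$. This proves Theorem~\ref{thm_general}.\qed

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Force first with the poset $\I$ of Theorem~\ref{thm_systems}, and then with $\Col(\omega_1,{<}\delta)$. The two-step iteration is $\delta$-c.c.\ of size $\delta$, preserves $\omega_1$, and forces CH and $\delta=\omega_2$. So GCH holds in the extension. Theorem~\ref{thm_general} applies in $V^{\I}$ to every $\tau\in[\omega_1,\delta)$ such that $o(\delta)>\omega_1\cdot\tau$ in $V$. The first hypothesis covers $\tau=\omega_1$, and the second covers all such $\tau$.
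\end{proof}

\section{Questions}

\begin{question}
What is the exact consistency strength of $\binom{\omega_2}{\omega_1}\to\binom{\omega_1}{\omega_1}_\omega$? Does an $\omega_1$-Erd\H{o}s cardinal suffice?
\end{question}

\begin{question}
Is $\omega_2\to(\omega_1^2+1)^2_\omega$ consistent relative to a hypothesis weaker than a Woodin cardinal? In our construction the sets $[p_\alpha]$ may have empty intersection, so the argument does not supply a last point.
\end{question}

\begin{question}
Can $\binom{\omega_3}{\omega_2}\to\binom{\omega_2}{\omega_2}_{\omega_1}$ be obtained without a saturated ideal on $\omega_2$? Lemmas~\ref{lem_good} and~\ref{lem_main} both depend on the models being countable.
\end{question}

\end{document}
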